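\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Portraits of preperiodic points for polarized endomorphisms}
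\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a variety $B$ over an algebraically closed field of characteristic $0$, let $\varphi$ be a polarized endomorphism of a smooth projective variety $X$ over $K$, and let $\alpha\in X(K)$ be non-degenerate. We prove that, apart from two explicit obstructions, all but finitely many pairs $(m,n)$ occur as the preperiod and minimum period of a specialization of $\alpha$. We also count these specializations without multiplicity, with a power-saving error term that is effective and uniform in $\alpha$. When $X=\bP^1$ and $B$ is a curve, the existence statement is a theorem of Ghioca, Nguyen and Tucker.
\end{abstract}

\maketitle

\section{Introduction}

We fix an algebraically closed field $k$ of characteristic $0$, a smooth irreducible projective variety $B$ of dimension $r$ over $k$, and a very ample divisor $H$ on $B$, which we use to measure degrees. Put $K=k(B)$. Let $X\subset\bP^M_K$ be smooth, projective and geometrically connected, of degree $e$ and dimension $N$ with $1\le N\le r$. Let $\varphi:X\to X$ be a morphism with $\varphi^*\cO(1)\cong\cO(d)$ and $d\ge2$; its degree is $Q:=d^N$. After a Veronese embedding we assume that $X$ is projectively normal. We write $\hhat$ for the canonical height of $\varphi$, and $\alpha_j=\varphi^j(\alpha)$.

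Outside a hypersurface $S_0\subset B$, which we fix in Section~\ref{ss:reduction}, the map $\varphi$ specializes to endomorphisms $\varphi_t:X_t\to X_t$. A point $\alpha\in X(K)$ is a rational map $t\mapsto\alpha(t)\in X_t$.

\begin{defi}
A point has \emph{portrait} $(m,n)$ if its $m$-th iterate is the first periodic point of its orbit and has minimum period $n$. For a hypersurface $S\supset S_0$, let $P_{m,n}(\alpha,S)$ be the locally closed set of those $t\in B\setminus S$ at which $\alpha$ is defined and $\alpha(t)$ has portrait $(m,n)$ under $\varphi_t$. Let $\nu_{m,n}(\alpha,S)$ be the sum of the degrees of its irreducible components of codimension $N$. If $r=N$, this is its number of isolated points.
\end{defi}

Ingram and Silverman \cite{IS} and Faber and Granville \cite{FG} asked which portraits a wandering point of $\bP^1$ over a number field acquires modulo primes. Ghioca, Nguyen and Tucker \cite{GNT} answered the question for function fields of curves, the case $X=\bP^1$, $r=1$. They later added a squarefreeness condition \cite{GNT2} by means of Yamanoi's second main theorem \cite{Yam}, and Doyle \cite{Doy} found all the exceptions for $z^d+t$.

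In higher dimension, non-vanishing of a bifurcation current is known to produce many preperiodic parameters \cite{Duj,DM}, but their portraits are not prescribed. Counts without multiplicity are available in special situations, such as the critical points of polynomials \cite{FaGa} and the periodic points of a single endomorphism of $\bP^N$ \cite{BD,DDK}. Our aim is to extend the theorem of \cite{GNT} to every dimension and to turn it into an asymptotic formula.

The role of the canonical height is taken by a volume. For $x\in X(K)$, let $\bx$ be the pullback of $\cO(1)$ to a smooth birational model of $B$ on which $x$ is a morphism, and put
\[
\vol(x)=\frac1e\,\bx^N\cdot H^{r-N},\qquad V(\alpha)=\lim_{j\to\infty}Q^{-j}\vol(\alpha_j).
\]
We call $\alpha$ \emph{non-degenerate} if $V(\alpha)>0$ (compare \cite{YZ}). For $X=\bP^1$ we have $V=\hhat$.

Let $E\subsetneq X_{\Kbar}$ be the \emph{exceptional set}, the largest proper closed subset with $\varphi^{-1}(E)=E$ (see Lemma~\ref{lem:rho}).

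\begin{defi}
Let $\cX(\varphi)$ be the set of $n\ge1$ such that every point of $X(\Kbar)$ of minimum period $n$ lies in $E$. Let $\cY(\varphi,\alpha)$ be the set of $m\ge1$ such that $\varphi^{-1}(\alpha_m)=\{\alpha_{m-1}\}$.
\end{defi}

\begin{thm}\label{thm:main}
There is an effectively computable constant $c_1$, depending only on $B,H,X,\varphi$, with the following property. Let $0<\tau\le1$, let $S\supset S_0$ be a hypersurface of degree at most $s$, and let $\alpha\in X(K)$ satisfy
\begin{equation}\label{eq:tau}
V(\alpha)\ge\tau\,(1+\hhat(\alpha))^N .
\end{equation}
If $m\notin\cY(\varphi,\alpha)$, $n\notin\cX(\varphi)$ and $m+n\ge c_1\log\big((2+s)/\tau\big)$, then there is $t\in B(k)\setminus S$ such that $\alpha(t)$ has portrait $(m,n)$ under $\varphi_t$.
\end{thm}

Every non-degenerate point satisfies \eqref{eq:tau} for some $\tau$. For $X=\bP^1$, condition \eqref{eq:tau} amounts to a positive lower bound on $\hhat(\alpha)$, and $\cX$, $\cY$ are the sets excluded in \cite{GNT}. So Theorem~\ref{thm:main} contains the main theorem of \cite{GNT}, including its uniformity and effectivity. The following remarks show that it is sharp in two respects.

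\begin{remark}
Both exclusions are needed. If $m\in\cY(\varphi,\alpha)$, then $\varphi_t^{-1}(\alpha_m(t))=\{\alpha_{m-1}(t)\}$ outside a hypersurface independent of $n$, and there the preperiod is never $m$. If $n\in\cX(\varphi)$, then outside a hypersurface independent of $m$, all points of minimum period $n$ lie in the totally invariant set $E_t$ while $\alpha(t)$ does not. (We show in Section~\ref{ss:end} that non-degenerate points lie outside $E$.)
\end{remark}

\begin{remark}
For $N\ge2$, a lower bound on $V(\alpha)$ alone gives no uniformity. Take $X=B=\bP^2$, let $\varphi$ be defined over $k$, and let $S$ be the line at infinity. Let $\Pi\subset\bA^2$ consist of the points whose portrait satisfies $m+n\le L$, so that $\#\Pi\le d^{O(L)}$. Let $p$ be a polynomial of degree $\#\Pi$ vanishing at their first coordinates, and let $b\in k$ differ from their second coordinates. The birational map $\alpha(t_1,t_2)=(t_1,\,p(t_1)t_2+b)$ has $V(\alpha)=1$ and omits $\Pi$. It satisfies \eqref{eq:tau} with $\tau=d^{-O(L)}$, so the order $\log(1/\tau)$ in Theorem~\ref{thm:main} is optimal. Taking $\alpha$ to be the identity and $S$ a union of lines containing these points shows the same for $\log s$.
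\end{remark}

Theorem~\ref{thm:main} follows from an asymptotic formula in which the two obstructions appear as vanishing densities. Let $\Prep_{m,n}\subset X(\Kbar)$ be the finite set of points of portrait $(m,n)$. For $\beta\in X(\Kbar)$ let $\rho(\beta)=\lim_j Q^{-j}\#\varphi^{-j}(\beta)$. Put $w_0(\alpha)=\rho(\alpha)$ and, for $m,n\ge1$,
\[
w_m(\alpha)=\frac1Q\sum_{\substack{\varphi(\gamma)=\alpha_m\\ \gamma\ne\alpha_{m-1}}}\rho(\gamma),
\qquad
\varpi_n=\frac1{(Q-1)Q^n}\sum_{\gamma\in\Prep_{1,n}}\rho(\gamma).
\]

\begin{thm}\label{thm:count}
There is $\kappa>0$ such that for all $\alpha\in X(K)$, all hypersurfaces $S\supset S_0$ and all $m\ge0$, $n\ge1$, we have, with $\fh=1+\hhat(\alpha)$,
\[
\nu_{m,n}(\alpha,S)=w_m(\alpha)\,\varpi_n\,V(\alpha)\,d^{N(m+n)}
+O\Big(\fh^Nd^{(N-\kappa)(m+n)}+\deg S\cdot(\fh d^{m+n})^{N-1}\Big).
\]
Both $\kappa$ and the implied constant are effectively computable and depend only on $B,H,X,\varphi$.
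\end{thm}

\begin{cor}
Let $B$ be a curve and let $\varphi\in K(z)$ have degree $d\ge2$. If $\alpha\in\bP^1(K)$ is not preperiodic, then the number of places outside $S$ modulo which $\alpha$ has portrait $(m,n)$ is
\[
w_m(\alpha)\,\varpi_n\,\hhat(\alpha)\,d^{m+n}+O\big((1+\hhat(\alpha))\,d^{(1-\kappa)(m+n)}+\#S\big).
\]
\end{cor}

As in \cite{FG,GNT}, we detect a portrait by making an iterate of $\alpha$ meet a set of iterated preimages. This is now a condition of codimension $N$, to which the $abc$-theorem does not apply. Our substitute is Proposition~\ref{prop:targets}. We prove it by restricting to a curve in $B$ whose genus is as large as the main term. We compute this genus asymptotically, and we use an $abc$-type inequality in which the genus has its exact coefficient.

Section~\ref{s:app} states an application and Section~\ref{s:prelim} collects the tools. Theorems~\ref{thm:main} and~\ref{thm:count} are proved in Section~\ref{s:proof}, and the application in Section~\ref{s:proofapp}. Section~\ref{s:future} records what remains open.

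\section{An application}\label{s:app}

The first example in \cite{GNT} is the family $z^2+t$ with a constant starting point. Here is its counterpart in every dimension and degree.

\begin{thm}\label{thm:translate}
Let $F:\bA^N_k\to\bA^N_k$ be a polynomial map of degree $d\ge2$ whose homogeneous part $F_d$ of degree $d$ vanishes only at the origin. There is a constant $c(F)$ such that for every $z_0\in k^N$ and every $(m,n)$ with $m+n\ge c(F)$, the following are equivalent:
\begin{itemize}
\item[(i)] $z_0$ has portrait $(m,n)$ under $z\mapsto F(z)+t$ for some $t\in k^N$;
\item[(ii)] $m\ne1$, or $F^{-1}(F(z_0))\ne\{z_0\}$.
\end{itemize}
\end{thm}

\section{Preliminaries}\label{s:prelim}

Implied constants depend only on $B,H,X,\varphi$. For divisors, $A\le A'$ means that $A'-A$ is linearly equivalent to an effective divisor. We keep the letter $H$ for pullbacks of $H$.

\subsection{Good reduction}\label{ss:reduction}
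Fix generators of the homogeneous ideal $I(X)\subset K[z_0,\dots,z_M]$. By projective normality we can also fix forms of degree $d$ that represent $\varphi$ and have no common zero on $X$. Choose $S_0$ so that over $B\setminus S_0$ all their coefficients are regular, the generators define a smooth family with connected fibres $X_t$, and the forms representing $\varphi$ have no common zero on any $X_t$. If $\alpha$ is defined at $t\notin S_0$, then so is every $\alpha_j$, and $\alpha_j(t)=\varphi_t^j(\alpha(t))$.

\subsection{Heights and B\'ezout's inequality}\label{ss:heights}
Let $h$ be the Weil height attached to $(B,H)$, on $\Kbar$ and on projective spaces over $\Kbar$. For $K$-points, $h(x)=\bx\cdot H^{r-1}$. On $X(\Kbar)$ we have $\hhat=h+O(1)$ and $\hhat\circ\varphi=d\hhat$ \cite{CS}.

If $r>N$, cut $B$ by $r-N$ generic hyperplanes, and replace $k$ by the algebraic closure of the field generated over $k$ by their coefficients. This preserves heights, volumes, degrees of hypersurfaces and the numbers $\nu_{m,n}$, $w_m$, $\varpi_n$. Both theorems will be proved as statements about these numbers, so \emph{from now on we assume $r=N$.}

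If $D$ is an effective divisor of degree $\delta$ on $B$, then $|\delta H-D|$ has no base point. Indeed, given $t$, choose a finite linear projection $\pi:B\to\bP^N$ that is \'etale at $t$ and such that no other point of the fibre of $t$ lies on $D$. Then $\pi^*\pi_*D-D$ misses $t$.

Applying this to the polar divisor of a $K$-point $x$, we see that near any point where it is defined, $x$ is given by global sections of $h(x)H$ that do not all vanish there. In particular $\bx\le h(x)H$. The indeterminacy locus of $x$ lies in a hypersurface of degree at most $h(x)$.

We use B\'ezout's inequality in the following form. On a projective variety $Z$ of pure dimension $j$ with a very ample divisor $A$, the common zero locus of any set of sections of $bA$ has at most $b^j(A^j\cdot Z)$ isolated points. The set $P_{m,n}(\alpha,S_0)$ is open in the locus $\alpha_{m+n}=\alpha_m$, which is cut out by sections of $O(\fh d^{m+n})H$. Hence
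\begin{equation}\label{eq:bezout}
\begin{gathered}
\nu_{m,n}(\alpha,S_0)=O(\fh^NQ^{m+n}),\\
\nu_{m,n}(\alpha,S_0)-\nu_{m,n}(\alpha,S)=O\big(\deg S\cdot(\fh d^{m+n})^{N-1}\big).
\end{gathered}
\end{equation}

\subsection{Small forms}\label{ss:small}
Fix parameters $a\ge2$ and $\eta\ge1$. A number is \emph{moderate} if it is at most $a^{O(1)}$, and \emph{small} if it is at most $a^{O(1)}\eta$. An element of $\Kbar$ is small if its height is small, and a hypersurface of $B$ is small if its degree is. A form over $K$ is small if its degree is moderate and its coefficients are small. A \emph{small family} consists of moderately many small forms.

The number of variables is fixed, so a form of moderate degree has moderately many coefficients. The following rules will be composed only a bounded number of times.
\begin{itemize}
\item[(S1)] Polynomials over $k$ of moderate degree in moderately many small elements are small, and so are their quotients. The zeros and poles of moderately many small elements of $K^*$ are bounded by a divisor in $|\lambda H|$ with $\lambda$ small. By Gauss's lemma, a factor of a small form is small up to a scalar.
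\item[(S2)] Suppose that a linear system of moderate size has small coefficients in $\Kbar$, and that its solution set is nonempty and defined over $K$. Then it has a small solution over $K$, and a small basis of solutions if it is homogeneous. Indeed, its reduced echelon form is defined over $K$, and the entries are quotients of minors.
\item[(S3)] If a small form $f$ vanishes at all common zeros in $X$ of a small family $(f_i)$, then $f^\iota\equiv\sum A_if_i$ modulo $I(X)$, with $\iota$ moderate and the $A_i$ small. This follows from the effective Nullstellensatz \cite{Kol} and (S2). Hence an inclusion, equality or disjointness between subsets of $X$ defined by small families persists in $X_t$ for all $t$ outside a small hypersurface.
\item[(S4)] Let $\Gamma$ be a Galois-stable set of moderately many points of small height. By (S2), the forms of a given moderate degree vanishing on $\Gamma$ have a small basis. In particular, a small family defines $\Gamma$.
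\end{itemize}

\begin{lemma}\label{lem:compare}
Let $\psi=[\psi_0:\dots:\psi_j]$ be given by a small family of forms of degree $b$ without common zero on $X$. There are a small $\lambda\ge1$ and $\Lambda\in|\lambda H|$ such that for all $y\in X(K)$ and $x=\psi(y)$, the class $\bx-b\by$ contains a divisor lying between $-\Lambda$ and $\Lambda$. Also, $|h(\psi(\gamma))-b\,h(\gamma)|$ is small for $\gamma\in X(\Kbar)$.
\end{lemma}

\begin{proof}
By (S3), $z_l^\iota\equiv\sum_iA_{li}\psi_i$ for each $l$. Let $\Lambda$ bound the poles of the coefficients of the $\psi_i$ and $A_{li}$. At every prime divisor $P$ of a model on which $x$ and $y$ are morphisms,
\[
\big|\min_i\ord_P\psi_i(y)-b\min_l\ord_Py_l\big|\le\ord_P\Lambda .
\]
This gives the first claim. The same inequality at the places of $K(\gamma)$ gives the second.
\end{proof}

Intersection numbers of nef divisors are monotone for $\le$. Lemma~\ref{lem:compare}, applied to $\varphi$ with $a=2$ and $\eta=1$, therefore gives $\vol(\varphi(x))=Q\vol(x)+O((1+h(x))^{N-1})$. Summing a geometric series, we find that the limit defining $V$ exists and that
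\begin{equation}\label{eq:vol}
\vol(\alpha_j)=Q^jV(\alpha)+O\big((\fh d^j)^{N-1}\big),\qquad V(\alpha)=O(\fh^N).
\end{equation}

\subsection{The exceptional set}
The next lemma is an algebraic form of facts from \cite{BD,DS}. Put $\rho_j(\beta)=Q^{-j}\#\varphi^{-j}(\beta)$.

\begin{lemma}\label{lem:rho}
We have $\rho_j=\rho+O(d^{-j})$ uniformly on $X(\Kbar)$. The set $E=\{\rho=0\}$ is a proper closed subset with $\varphi^{-1}(E)=E$, and it contains every proper closed subset $E'$ with $\varphi^{-1}(E')\subset E'$. There is $\rho_*>0$ such that $\rho\ge\rho_*$ outside $E$.
\end{lemma}

\begin{proof}
The set $\varphi^{-j}(\beta)$ is cut out by forms of degree $d^j$, so it has $O(d^{j(N-1)})$ points on any fixed proper closed subset. Applying this to the branch locus of $\varphi$ gives $0\le\rho_j-\rho_{j+1}=O(d^{-j})$. Applying it to $E'$ gives $\rho=0$ on $E'$.

Choose $j$ with $\rho_j-\rho\le1/2$, and let $E_0$ be the branch locus of $\varphi^j$. Then $\rho\ge1/2$ outside $E_0$. Put $E_{i+1}=\{\beta\in E_0:\varphi^{-1}(\beta)\subset E_i\}$. These sets decrease, and they are closed because $\varphi$ is open, so $E_{i+1}=E_i$ for some $i$. Then $\varphi^{-1}(E_i)\subset E_i$, so $\rho=0$ on $E_i$. A point outside $E_i$ has an iterated preimage of order at most $i$ outside $E_0$, so it has $\rho\ge Q^{-i}/2$. Thus $E=E_i$. Finally, the decreasing sequence $\varphi^{-l}(E)$ is stationary and $\varphi$ is surjective, so $\varphi^{-1}(E)=E$.
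\end{proof}

The set $Z_{j,n}=\{\varphi^{j+n}=\varphi^j\}\subset X(\Kbar)$ is finite, since $\cO(d^{j+n})$ and $\cO(d^j)$ would agree on any curve in it. By B\'ezout it has $O(Q^{j+n})$ points. For $j\ge1$ we have $\Prep_{j,n}=\varphi^{-(j-1)}(\Prep_{1,n})$, and hence
\begin{equation}\label{eq:prep}
\#\Prep_{j,n}=Q^{j+n}\big((1-Q^{-1})\varpi_n+O(d^{-j})\big).
\end{equation}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:count}}\label{s:proof}

\subsection{An $abc$-inequality with moving targets}
The following lemma is of the same kind as Yamanoi's theorem for function fields \cite{Yam}; see also \cite{Curv}. We claim no novelty for it. We include a proof because we need the exact coefficient of the genus and polynomial dependence on $q$. The proof is an instance of the Milnor--Wood inequality, whose use for surface bundles goes back to Morita \cite{Mor}.

\begin{lemma}\label{lem:abc}
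Let $C$ be a smooth connected projective curve over $k$. Let $p\in k(C)[z]$ be monic of degree $q\ge1$ with $\disc p\ne0$, and let $h_C(p)$ be the height of its coefficient vector. Let $u\in k(C)$ with $p(u)\ne0$. Let $T\subset C$ be a finite set containing the poles of $u$ and of the coefficients of $p$, and the zeros of $p(u)$ and of $\disc p$. Then
\[
(q-1)\deg u\le 2g(C)+\#T+q^3h_C(p).
\]
\end{lemma}

\begin{proof}
We may assume $k=\mathbb C$. We use the fractional Dehn twist coefficient $\omega$ on the braid group on $q+1$ strands \cite{Mal} (see also \cite{FH,Fel}). It is invariant under conjugation and satisfies
\[
|\omega(\beta\beta')-\omega(\beta)-\omega(\beta')|\le1,\qquad
\omega(\beta^j)=j\omega(\beta),\qquad \omega(\Delta^2\beta)=\omega(\beta)+1,
\]
where $\Delta^2$ is the full twist. It vanishes on the subgroup of braids on $q$ strands. It follows that $|\omega|\le1$ on commutators, that $\omega$ is additive on commuting elements, and that $\omega$ vanishes on split braids.

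Let $a_1,\dots,a_q$ be the roots of $p$. Over $C\setminus T$, the points $0$ and $1/(u-a_i)$ are $q+1$ distinct points of the plane. This gives a homomorphism from $\pi_1(C\setminus T)$ to the braid group. For $v\in C$, extend the valuation at $v$ to an algebraic closure, and put $r_v=\max_iv(u-a_i)$. Then $r_v=0$ for $v\notin T$.

Let $v\in T$, let $\xi$ be a local parameter at $v$, and let $\beta_v$ be the local monodromy. Choose $j$ such that the $a_i$ are meromorphic in $\xi^{1/j}$. As $\xi\to0$, the points $\xi^{r_v}/(u-a_i)$ converge, and at least one limit is nonzero. Together with $0$ they therefore stay in two or more disjoint discs, and they trace a split braid. So $\beta_v^j$ is $\Delta^{-2jr_v}$ times a split braid, and $\omega(\beta_v)=-r_v$. A product of $g(C)$ commutators and of conjugates of the $\beta_v$ is trivial, so
\begin{equation}\label{eq:MW}
\sum_vr_v\le 2g(C)+\#T .
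\end{equation}

Put $b_v=\max_i\max(0,-v(a_i))$, and let $c_v$ be the largest of $0$ and the $v(a_i-a_l)$ with $i\ne l$. Then $\sum b_v\le h_C(p)$. Since $v(\disc p)\ge c_v-q^2b_v$, we also have $\sum c_v\le q^2h_C(p)$. Let the index $l$ realize $r_v$, and let $i\ne l$. Then $v(u-a_i)\le v(a_l-a_i)\le c_v$, and $v(u-a_i)=v(u)$ if $-v(u)>b_v$. In all cases $v(u-a_i)+\max(0,-v(u))\le b_v+c_v$. Therefore
\[
r_v\ge v(p(u))+(q-1)\big(\max(0,-v(u))-b_v-c_v\big).
\]
Sum over $v$ and use \eqref{eq:MW}.
\end{proof}

\subsection{A genus estimate}

\begin{lemma}\label{lem:genus}
Let $W\to B$ be a birational morphism from a smooth projective variety, which is an isomorphism over an open set $U\subset B$. Let $A$ be a big, base point free divisor on $W$, and let $g_A$ be the genus of the intersection of $N-1$ general members of $|A|$. Let $Z$ be the zero scheme of sections $F_2,\dots,F_N$ of $A$. Let $C_1,\dots,C_j$ be the normalizations of distinct one-dimensional components of $Z$ that meet $U$ and along which $Z$ is generically smooth. Let $\sigma$ be the number of points of $\bigsqcup C_i$ lying over points of $U$ at which $Z$ is not a smooth curve. Then
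\[
\sum_i2g(C_i)+\sigma\le 2g_A+2H\cdot A^{N-1}.
\]
\end{lemma}

\begin{proof}
For $N=1$ we have $Z=W$ and there is nothing to prove. Otherwise take general sections $F_i'$ of $A$. For general $\xi\in\bA^1$, the equations $F_i+\xi F'_i=0$ define a smooth connected curve of genus $g_A$. Take the closure of this family, make a finite base change, and normalize. In characteristic $0$ we can arrange that the resulting normal surface $\cC$ has a reduced fibre $\cC_0$ over $\xi=0$. This fibre is connected and finite over $W$, and $h^1(\cO_{\cC_0})=g_A$. The family is smooth at the generic point of each $C_i$, so $C_i$ is the normalization of a component of $\cC_0$.

Let $Y$ be the union of the components of $\cC_0$ whose images meet $U$. Each has positive degree against $H$, so there are at most $H\cdot A^{N-1}$ of them. If $\delta(Y)$ is the sum of the delta invariants of $Y$, then
\[
g_A\ge h^1(\cO_Y)\ge\sum_ig(C_i)+\delta(Y)-H\cdot A^{N-1}.
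\]
A singular point with $b$ branches has delta invariant at least $b/2$. So it suffices to show that if $P\in C_i$ lies over $U$ and gives a smooth point of $\cC_0$, then $Z$ is a smooth curve at the image of $P$.

At such a point $\cC$ is smooth over its base. Let $\partial$ generate the relative tangent sheaf, and let $t_1,\dots,t_N$ be coordinates on $W$ centred at the image of $P$. Let $(\Delta_l)$ be the vector of signed maximal minors of the Jacobian matrix of the $F_i+\xi F_i'$. On a punctured neighbourhood of $P$ in $\cC$, the vectors $(\partial t_l)$ and $(\Delta_l)$ are both nonzero and tangent to the fibres. Their ratio is a unit there, and hence also at $P$.

Along $C_i$, put $b=\min_l\ord_Pt_l$. Then $\min_l\ord_P\Delta_l=\min_l\ord_P\partial t_l=b-1$. If all the minors vanished at the image of $P$, they would have order at least $b$. So one of them does not vanish, as required.
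\end{proof}

\subsection{Meeting a finite set of moving points}

\begin{prop}\label{prop:targets}
There is an effectively computable $c=O(1)$ with the following property. Let $a\ge2$, $\eta\ge1$ and $\delta\ge a^c\eta$ be integers. Let $\Gamma\subset X(\Kbar)$ be a finite Galois-stable set of points of height at most $\eta$, whose ideal sheaf is generated by forms of degree $a-1$. Let $(f_i)$ be a basis of the forms of degree $a$ vanishing on $\Gamma$, with coefficients of height at most $\eta$, and let $\Gamma_t\subset X_t$ be the zero set of their specializations.

Let $y\in X(K)$ with $h(y)\le\delta$, and let $\Sigma\supset S_0$ be a hypersurface of degree at most $\eta$ outside which $y$ and the $f_i$ are defined. Then the number $I$ of isolated points of $\{t\notin\Sigma:y(t)\in\Gamma_t\}$ satisfies
\[
I=\#\Gamma\cdot\vol(y)+O(a^{N-1}\delta^N).
\]
\end{prop}

\begin{proof}
We use the language of Section~\ref{ss:small} for the given $a$ and $\eta$. We take $c$ so large that every small number met below is at most $\delta$. Put $\cE=a^{N-1}\delta^N$.

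We shall enlarge $\Sigma$ several times, keeping it the support of a member of a small multiple of $|H|$, and we write $U=B\setminus\Sigma$. The condition $y(t)\in\Gamma_t$ is given by sections of $O(a\delta)H$. So, by B\'ezout, each enlargement changes $I$ by $O(\cE)$.

\emph{Step 1: a finite map.}
Let $\psi_1,\dots,\psi_N$ be general $k$-linear combinations of the $f_i$, and let $\psi_0$ be a general form of degree $a$ over $k$. Then $\psi=[\psi_0:\dots:\psi_N]$ is a finite map $X\to\bP^N$ of degree $ea^N$. Let $\zeta_0,\dots,\zeta_N$ be the coordinates on the target, and let $o=[1:0:\dots:0]$.

The $f_i$ define a very ample system on the blow-up of $X$ along $\Gamma$. By Bertini's theorem, $\psi^{-1}(o)$ is therefore reduced. Write it as $\Gamma\sqcup\Gamma'$. The points of $\Gamma'$ have small height by Lemma~\ref{lem:compare}. Using (S4), we define $\Gamma'_t$ and $I'$ in the same way as $\Gamma_t$ and $I$.

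Put $x=\psi(y)$. Take $\lambda$ and $\Lambda$ from Lemma~\ref{lem:compare}, and add $\Lambda$ to $\Sigma$. Let $W\to B$ be a smooth model, isomorphic to $B$ over $U$, on which $x$ and $y$ are morphisms. The degree $D=\bx^N$ of $x:W\to\bP^N$ satisfies
\begin{equation}\label{eq:D}
D=ea^N\vol(y)+O(\cE),\qquad D/a=O(\cE).
\end{equation}

\emph{Step 2: the genus of a general curve.}
Put $A=\bx+(\lambda+a)H$. We claim that
\begin{equation}\label{eq:gA}
2g_A=(N-1)D+O(\cE).
\end{equation}
For a nef and big divisor $L$ on $W$, let $\chi_L(j)=\chi(W,K_W+jL)$. This is a polynomial in $j$, and it equals $h^0(K_W+jL)$ for $j\ge1$ by Kawamata--Viehweg vanishing \cite[Theorem 4.3.1]{Laz}.

Let $A_1=\by+H$ and $A_2=\by+(\lambda+1)H$. Then $aA_1\le A\le aA_2$ and $A_i\le3\delta H$. For $1\le j\le N+1$,
\[
0\le\chi_{A_i}(j)\le h^0(W,K_W+3j\delta H)=h^0(B,K_B+3j\delta H)=O(\delta^N).
\]
By interpolation, all coefficients of $\chi_{A_i}$ are $O(\delta^N)$. Since $a^NA_i^N=D+O(\cE)$, we obtain $\chi_{A_i}(aj)=j^ND/N!+O(\cE)$ for these $j$.

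Now $\chi_{A_1}(aj)\le\chi_A(j)\le\chi_{A_2}(aj)$. Interpolating again, all coefficients of $\chi_A(j)-j^ND/N!$ are $O(\cE)$. By Riemann--Roch, this gives $A^N=D+O(\cE)$ and $K_W\cdot A^{N-1}=O(\cE)$. The adjunction formula now yields \eqref{eq:gA}.

\emph{Step 3: the branch divisor.}
Let $G(\zeta)$ be the reduced equation of the branch divisor of $\psi$, normalized by $G(o)=1$, and let $q=\deg G$. We claim that $G$ is small, and that there is a small form $G'$, nonzero on $X$, which vanishes wherever $G(\psi)$ does and has
\begin{equation}\label{eq:degG}
\deg G'=a(q-N-1)+N+1 .
\end{equation}
In particular $q\ge1$.

We may assume that the homogeneous coordinate ring $\cA$ of $X$ is finite over $K[z_0,\dots,z_N]$. In its fraction field let $J=\det(\partial\psi_i/\partial z_j)_{0\le i,j\le N}$, which is homogeneous of degree $(N+1)(a-1)$. On the affine cone over $X$ we have
\[
d\psi_0\wedge\dots\wedge d\psi_N=J\,dz_0\wedge\dots\wedge dz_N .
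\]
If $\psi$ has ramification index $b$ along a prime divisor $P$ of the cone, then the left side has order $b-1$ along $P$, so $\ord_PJ\le b-1$. Moreover $\ord_PG(\psi)=b$ if $P$ lies over the branch divisor, and $b=1$ otherwise. As $\cA$ is normal, $G':=G(\psi)/J$ lies in $\cA$. It has the stated degree and vanishing.

It remains to bound heights. Fix a nonzero form $\theta\in\cA$, depending only on $X$, that vanishes on the ramification divisor of $[z_0:\dots:z_N]$ and satisfies $\theta\,\partial z_l/\partial z_j\in\cA$ for all $l,j$. Then $J_1=\theta^{N+2}J$ is a small form vanishing on the ramification divisor of $\psi$. Taking its norm shows that some nonzero form $G_1(\zeta)$ of moderate degree has $G_1(\psi)\in J_1\cA$. This condition is linear, so by (S2) we may take $G_1$ small. As $G$ divides $G_1$, it is small by (S1). Then $G'$ can be taken small by (S2), because $J_1G'=\theta^{N+2}G(\psi)$ in $\cA$.

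\emph{Step 4: a curve in $W$.}
After a general $k$-linear change of $\psi_1,\dots,\psi_N$, the line $\ell=\{\zeta_2=\dots=\zeta_N=0\}$ is a general line through $o$. We may therefore assume the following.
\begin{itemize}
\item The curve $Y=\psi^{-1}(\ell)\subset X$ is smooth and geometrically connected, of degree $\mu=ea^{N-1}$, and $G'$ is nonzero on $Y$.
\item The monic polynomial $p(u)=G(u,1,0,\dots,0)$ of degree $q$ has distinct roots.
\item The scheme $x^{-1}(\ell\setminus\{o\})\subset W$ is a smooth curve or is empty. A general point of $\ell$ has exactly $D$ preimages in $W$, all lying where $W\to B$ is an isomorphism.
\end{itemize}

Projection to a plane shows that forms of degree $b\ge\mu$ restrict to a space of dimension at least $b\mu-\mu^2$ on $Y$. Hence there is a form $R$ of degree $\#\Gamma+\mu+1$ that is nonzero on $Y$ and vanishes along $Y$ to order at least $\mu$ at each point of $\Gamma$. At $\gamma\in\Gamma$, Jacobian minors of the equations of $Y$ give, in an affine chart, a polynomial vector field $\partial$ that is tangent to $Y$ and nonzero at $\gamma$, with moderate degree and small coefficients. The conditions on $R$ read $(\partial^jR)(\gamma)=0$ for $j<\mu$. By (S2) we may thus take $R$ small. Define $R'$ for $\Gamma'$ in the same way.

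Choose a general $o'\in\ell(k)$. Enlarge $\Sigma$ to contain a member of $|(\lambda+a)H|$, the zeros of $\disc p$, and the divisors given by (S1) for the coefficients of all the forms above. By (S3) we can also arrange that for $t\in U$:
\begin{itemize}
\item[(a)] $\psi_t$ is a morphism on $X_t$, and $\psi_t^{-1}(o)=\Gamma_t\sqcup\Gamma'_t$;
\item[(b)] on $X_t$, the form $G'$ vanishes wherever $G(\psi)$ does;
\item[(c)] none of $G(\psi),G',R,R'$ vanishes at a point of $\psi_t^{-1}(o')$.
\end{itemize}

Let $C=\bigsqcup C_i$ be the normalization of the union of those components of $x^{-1}(\ell)$ that meet $x^{-1}(o')\cap U$. The function $u=(\zeta_0/\zeta_1)\circ x$ is nonconstant on each $C_i$, and its poles are the points where $x=o$. Let $D'=\bx\cdot C$ be its total degree. By B\'ezout, only $O(\cE)$ points of $x^{-1}(o')$ lie over $\Sigma$. So
\begin{equation}\label{eq:C}
0\le D-D'=O(\cE),\qquad H\cdot C=O\big((a\delta)^{N-1}\big),
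\end{equation}
the second bound being B\'ezout's inequality on a general hyperplane section.

Let $F$ be one of $G',R,R'$. By (c), $F(y)$ is not identically zero on any $C_i$. Counted with multiplicity, it has at most $\deg F\cdot(\by\cdot C)+\lambda'\,H\cdot C$ zeros over $U$, with $\lambda'$ small. Since $a\,\by\cdot C\le D'+\lambda\,H\cdot C$, this gives
\begin{equation}\label{eq:zeros}
\sum_{v\in C\text{ over }U}\ord_vF(y)\le\frac{\deg F}{a}\,D'+O(\cE).
\end{equation}

\emph{Step 5: the fibre over $o$.}
Let $T\subset C$ consist of the points over $\Sigma$, the poles of $u$, and the zeros of $p(u)$. By \eqref{eq:C} there are $O(\cE)$ points over $\Sigma$, and $q^3\sum_ih_{C_i}(p)=O(\cE)$. By (b), a zero of $p(u)$ over $U$ is a zero of $G'(y)$. Let $n_\infty$ be the number of distinct poles of $u$ over $U$. Then \eqref{eq:D}, \eqref{eq:degG} and \eqref{eq:zeros} give
\[
\#T\le n_\infty+(q-N-1)D'+O(\cE).
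\]
We apply Lemma~\ref{lem:abc} to each $C_i$ and add. The terms $qD'$ cancel, leaving
\[
ND'\le\sum_i2g(C_i)+n_\infty+O(\cE).
\]

Multiply $x^*\zeta_2,\dots,x^*\zeta_N$ by a section of $(\lambda+a)H$ that has no zero in $U$. This gives sections of $A$ which define $x^{-1}(\ell)$ over $U$. Lemma~\ref{lem:genus} and \eqref{eq:gA} then give $\sum2g(C_i)\le(N-1)D-\sigma+O(\cE)$. Therefore
\[
n_\infty-\sigma\ge D-O(\cE).
\]
A pole of $u$ over $U$ that is not counted by $\sigma$ lies over a point $t$ where $x^{-1}(\ell)$ is a smooth curve. It is then the only point of $C$ over $t$, and $t$ is isolated in $x^{-1}(o)$. By (a), the number of isolated points of $x^{-1}(o)\cap U$ is $I+I'$. Hence
\begin{equation}\label{eq:lower}
I+I'\ge D-O(\cE)=(\#\Gamma+\#\Gamma')\vol(y)-O(\cE).
\end{equation}

\emph{Step 6: separating $\Gamma$ from $\Gamma'$.}
An isolated point of $x^{-1}(o)$ lies on a one-dimensional component of $x^{-1}(\ell)$ that dominates $\ell$. These components have total degree $D$ over $\ell$. So all but at most $D-D'=O(\cE)$ of the points counted by $I$ lie on the image of $C$.

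In the smooth family over $U$, the scheme $\{\psi_1^\mu=\psi_2=\dots=\psi_N=0\}$ is a local complete intersection and is finite over $U$, so it is flat over $U$. By (a), it is the disjoint union of a part supported on the $\Gamma_t$ and a part supported on the $\Gamma'_t$. The form $R$ vanishes on the generic fibre of the first part, and by flatness on all of it. Thus $R(y)$ has order at least $\mu$ at each point of $C$ over $U$ with $y(t)\in\Gamma_t$. By \eqref{eq:zeros} and \eqref{eq:D},
\[
I\le\frac{\#\Gamma+\mu+1}{a\mu}\,D'+O(\cE)\le\#\Gamma\cdot\vol(y)+O(\cE).
\]
Likewise $I'\le\#\Gamma'\cdot\vol(y)+O(\cE)$. Together with \eqref{eq:lower}, these bounds prove the proposition. All constants come from explicit bounds in linear algebra and elimination, and none depends on the choice of $W$.
\end{proof}

\begin{remark}\label{rem:reg}
Suppose that $\Gamma$ is contained in a finite subset of $\bP^M$ cut out by forms of degree at most $b$. Then the hypothesis on the ideal sheaf holds with $a=Mb+1$. Indeed, $\Gamma$ lies in a finite complete intersection of $M$ forms of degree $b$. By the Koszul complex, this scheme imposes independent conditions on forms of degree $M(b-1)$, and hence so does $\Gamma$. The ideal sheaf of $\Gamma$ is therefore $Mb$-regular, and so it is generated in degree $Mb$ \cite[\S1.8]{Laz}.
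\end{remark}

\subsection{Large $n$}
From now on we write $\nu_{m,n}=\nu_{m,n}(\alpha,S_0)$, $V=V(\alpha)$ and $w_m=w_m(\alpha)$. The number $\varepsilon>0$ is a sufficiently small constant.

\begin{prop}\label{prop:largen}
For all $m\ge0$ and $n\ge1$,
\[
\nu_{m,n}=w_mVQ^{m+n}+O\big(\fh^NQ^{m+n}d^{-\varepsilon n}\big).
\]
\end{prop}

\begin{proof}
By \eqref{eq:bezout} and \eqref{eq:vol} we may assume that $n$ is large. If $\alpha_{m+n'}=\alpha_m$ for a proper divisor $n'$ of $n$, then $\nu_{m,n}=V=0$. So assume this is not the case. Put $j=\lfloor\varepsilon n\rfloor$ and
\[
y=\alpha_{m+n-j},\qquad
\Gamma=\varphi^{-j}(\alpha_m)\setminus\varphi^{-(j-1)}(\alpha_{m-1}).
\]
When $m=0$, sets involving $\alpha_{m-1}$ are empty and conditions involving it are omitted. Lemma~\ref{lem:rho} gives $\#\Gamma=Q^j(w_m+O(d^{-j}))$, and Remark~\ref{rem:reg} applies with $a\asymp d^j$.

We measure smallness with respect to $a$ and $\eta_0=\fh d^{m+n/2}$. The points of $\Gamma$ have small height, and (S4) gives a small basis $(f_i)$. Choose a small hypersurface $\Sigma\supset S_0$ that contains the indeterminacy locus of $\alpha$ and the poles of the coefficients of the $f_i$. Let it also contain the loci $\alpha_{m+n'}=\alpha_m$ for the proper divisors $n'$ of $n$; these lie in a hypersurface of degree $\sum_{n'\le n/2}O(\fh d^{m+n'})=O(\eta_0)$. By (S3) we may further assume that
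\[
\varphi_t^{-j}(\alpha_m(t))=\Gamma_t\sqcup\varphi_t^{-(j-1)}(\alpha_{m-1}(t))\qquad(t\notin\Sigma).
\]
For $t\notin\Sigma$, the point $\alpha(t)$ has portrait $(m,n)$ if and only if $\alpha_{m+n}(t)=\alpha_m(t)$ and $\alpha_{m+n-1}(t)\ne\alpha_{m-1}(t)$. This holds if and only if $y(t)\in\Gamma_t$.

The data are bounded by some $\eta=a^{O(1)}\eta_0$, with exponent independent of $\varepsilon$. Take $\delta\asymp\fh d^{m+n-j}$ with $\delta\ge h(y)$. For small $\varepsilon$ and large $n$ we have $\delta\ge a^c\eta$. Proposition~\ref{prop:targets} and \eqref{eq:bezout} now give $\nu_{m,n}=\#\Gamma\cdot\vol(y)+O(a^{N-1}\delta^N)$. We conclude by \eqref{eq:vol}, since $a^{N-1}\delta^N\asymp\fh^NQ^{m+n}d^{-j}$.
\end{proof}

\subsection{Large $m$ and small $n$}

\begin{prop}\label{prop:largem}
If $1\le n\le\varepsilon m$, then
\[
\nu_{m,n}=(1-Q^{-1})\varpi_nVQ^{m+n}+O\big(\fh^NQ^{m+n}d^{-\varepsilon m}\big).
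\]
\end{prop}

\begin{proof}
We may assume that $m$ is large. Put $j=\lfloor\varepsilon m\rfloor\ge1$, $y=\alpha_{m-j}$ and $\Gamma=\Prep_{j,n}$. Then $\alpha(t)$ has portrait $(m,n)$ if and only if $y(t)$ has portrait $(j,n)$. Since $\Gamma\subset Z_{j,n}$, Remark~\ref{rem:reg} applies with $a\asymp d^{j+n}$.

We measure smallness with respect to $a$ and $\eta_0=\fh$. Preperiodic points have height $O(1)$, so (S4) gives a small basis $(f_i)$. We have
\[
Z_{j,n}=\Gamma\sqcup\Big(Z_{j-1,n}\cup\bigcup_{n'\mid n,\ n'<n}Z_{j,n'}\Big).
\]
The set in parentheses is defined by products of the equations of its pieces, and these products form a small family. By (S3), the decomposition persists in $X_t$ outside a small hypersurface $\Sigma\supset S_0$. We take $\Sigma$ large enough that $\alpha$ and the $f_i$ are defined outside it. For $t\notin\Sigma$, the set $\Gamma_t$ is then exactly the set of points of portrait $(j,n)$ for $\varphi_t$.

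Take $\eta=a^{O(1)}\fh$, and $\delta\asymp\fh d^{m-j}$ with $\delta\ge h(y)$. Since $a=O(d^{2\varepsilon m})$, we have $\delta\ge a^c\eta$ for small $\varepsilon$ and large $m$. As before, $\nu_{m,n}=\#\Gamma\cdot\vol(y)+O(a^{N-1}\delta^N)$. We conclude by \eqref{eq:vol} and \eqref{eq:prep}, since $a^{N-1}\delta^N\asymp\fh^NQ^{m+n}d^{-j-n}$.
\end{proof}

\subsection{End of the proof}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We first apply Proposition~\ref{prop:largen} to a constant family. The ground field is $\Kbar$, the base is $X_{\Kbar}$, the hypersurface $S_0$ is empty, the map is $\varphi$, and the marked point is the identity. This point has volume $1$. Its iterates are generic points, so they have $\rho=1$. After shrinking $\varepsilon$, we get
\[
\#\Prep_{m,n}=Q^{m+n}\big(1-Q^{-1}+O(d^{-\varepsilon n})\big)\qquad(m\ge1).
\]
Letting $m\to\infty$ and comparing with \eqref{eq:prep} gives
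\begin{equation}\label{eq:varpi}
\varpi_n=1+O(d^{-\varepsilon n}).
\end{equation}
Now return to $\alpha$, and compare Propositions~\ref{prop:largen} and~\ref{prop:largem} at $n=\lfloor\varepsilon m\rfloor$. With \eqref{eq:varpi}, this gives
\begin{equation}\label{eq:w}
w_mV=(1-Q^{-1})V+O\big(\fh^Nd^{-\varepsilon^2m}\big),
\end{equation}
an estimate that is trivial when $\varepsilon m<1$.

If $n>\varepsilon m$, combine Proposition~\ref{prop:largen} with \eqref{eq:varpi}. If $n\le\varepsilon m$, combine Proposition~\ref{prop:largem} with \eqref{eq:w}. In both cases we obtain the theorem for $S=S_0$ with $\kappa=\varepsilon^2/2$. The case of general $S$ follows from \eqref{eq:bezout}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\alpha\in E$, then every $w_m$ vanishes, and \eqref{eq:w} forces $V=0$. So $\alpha\notin E$, and no preimage of any $\alpha_m$ lies in $E$. By Lemma~\ref{lem:rho}, $w_m\ge\rho_*/Q$ for every $m\notin\cY(\varphi,\alpha)$.

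Let $n\notin\cX(\varphi)$, and take a cycle of length $n$ outside $E$. By Lemma~\ref{lem:rho} it does not contain all of its preimages. So $\Prep_{1,n}\not\subset E$, and $\varpi_n\ge\rho_*Q^{-n-1}$. With \eqref{eq:varpi}, this bounds $\varpi_n$ from below independently of $n$.

Theorem~\ref{thm:count} and \eqref{eq:tau} now give effective constants $c_2,c_3>0$ such that
\[
\nu_{m,n}(\alpha,S)\ge\fh^NQ^{m+n}\big(c_2\tau-c_3d^{-\kappa(m+n)}-c_3\,s\,d^{-(m+n)}\big).
\]
For a suitable $c_1$, this is positive whenever $m+n\ge c_1\log((2+s)/\tau)$.
\end{proof}

\section{Proof of the application}\label{s:proofapp}

\begin{proof}[Proof of Theorem~\ref{thm:translate}]
If $F^{-1}(F(z_0))=\{z_0\}$ and $F(z_0)+t$ is periodic, then its only preimage $z_0$ is periodic. So (i) implies (ii).

For the converse, take $B=\bP^N$ with affine coordinates $t$, take $X=\bP^N_K$, and let $S_0$ be the hyperplane at infinity. Let $\varphi(z)=F(z)+t$ and $\alpha=z_0$. For $j\ge1$, the map $\alpha_j(t)$ is polynomial, and its leading homogeneous part is the $(j-1)$-th iterate of $F_d$. It therefore extends to an endomorphism of $\bP^N$ given by forms of degree $d^{j-1}$. Thus $\hhat(\alpha)=1/d$ and $V(\alpha)=1/Q$, so \eqref{eq:tau} holds with $\tau=(d+1)^{-N}$ for every $z_0$.

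For $m\ge2$, the coordinates of $\alpha_{m-1}$ are algebraically independent over $k$, so its fibre under $F$ has $Q$ points. Hence (ii) says precisely that $m\notin\cY(\varphi,\alpha)$. By Theorem~\ref{thm:main}, it remains to show that $\cX(\varphi)$ is empty.

Extend the valuation at infinity to $\Kbar$. Its valuation ring $\cO$ is henselian. Choose $\xi$ with $\xi^d=t_1$. The equation $\varphi(\xi z)=\xi z'$ reads
\[
\xi^{-d}F(\xi z)+t/t_1-\xi^{1-d}z'=0 ,
\]
and it reduces to $F_d(z)=-\overline{t/t_1}$. The right side is a generic point of an affine hyperplane missing the origin, while the branch locus of $F_d$ is a cone. So the reduced equation has $Q\ge2$ solutions, all simple.

By Hensel's lemma, a sequence of these solutions of minimum period $n$ lifts to a cycle of $\varphi$ of length $n$ in $\xi\cO^N$. By the same lemma, every point of $\xi\cO^N$ has $Q$ distinct preimages in $\xi\cO^N$. So $\rho=1$ on this cycle, and $n\notin\cX(\varphi)$.
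\end{proof}

\section{Future directions}\label{s:future}

The original conjecture of \cite{IS,FG} over number fields is not settled here. Lemma~\ref{lem:abc} is topological, and our method does not reach number fields or positive characteristic. We have also not determined the best exponent $\kappa$.

When $V(\alpha)=0$, Theorem~\ref{thm:count} gives only an upper bound. Such a point may still realize almost every portrait, for instance by being non-degenerate inside a smooth invariant subvariety. Deciding when the preperiodic parameters are even Zariski dense is the subject of a conjecture of DeMarco and Mavraki \cite{DM}.

Finally, on a product of $N$ lines our theorems prescribe the portrait of an $N$-tuple of points. The simultaneous portrait problem of \cite{GNT} prescribes the portrait of each coordinate separately. To treat it for arbitrary non-degenerate tuples, one would want a version of Proposition~\ref{prop:targets} in which the coordinates of $y$ have heights of very different sizes.

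\end{document}
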